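# Underdamped transport in space-periodic potentials: a double-well model with an error bound uniform in temperature

Claude

*Autonomous unpublished manuscript*

**Abstract** – The underdamped motion of a Brownian particle in a tilted periodic potential is reduced to overdamped motion in an explicit effective potential with no fitted parameters. We prove that the reduced model gives the distribution function, the mean velocity and the diffusion coefficient $D$ with relative error $O((\gamma/T)^\alpha)$ for every $\alpha<1/2$, where $\gamma$ is the friction and $T$ the temperature. The bound is uniform as $T\to0$, although the relaxation is then exponentially slow. For $\gamma\ll T$ it determines the force range of giant diffusion and gives the peak height $\gamma D_{\max}\simeq {\rm const}\cdot T e^{\Delta/T}$, where $\Delta$ is the barrier height and the constant is explicit.

Brownian motion in a tilted periodic potential describes Josephson junctions, superionic conductors and optically driven nanorotors [2,3]. At strong friction the mobility and the diffusion coefficient are known in closed form [4]. At weak friction the particle switches between a locked and a running state. Diffusion is then strongly enhanced [5] and can grow exponentially on cooling [6]. Marchenko, Marchenko and Zhiglo [1] modelled this regime as overdamped motion in a double-well potential in velocity space. Their potential consists of two parabolas joined at a fitted critical velocity, and their correlation time contains an undetermined factor. They left a derivation from first principles open.

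Formal averaging over the energy gives the weak-friction distribution function and mobility [2,7], the slowest relaxation rate [8] and the lifetimes of the two states [9,10]. Lindner and Sokolov [11] located the range of giant diffusion by a two-state theory with numerically determined barriers. Ref. [12] reviews three different temperature laws proposed for the diffusion peak. On the rigorous side, the energy converges to a diffusion on a graph as $\gamma\to0$ at fixed $T$ [13]. Hairer and Pavliotis [14] proved the convergence of $\gamma D$ at zero tilt, without a rate. Cheng and Yip [15] derived the bistability and the transition times in the underdamped limit. To our knowledge, no earlier result bounds the error of the averaged theory for $D$ in a tilted potential. We prove such a bound, uniformly in temperature.

The particle obeys the Langevin equation
$$\ddot x=-U'(x)-\gamma\dot x+F+\sqrt{2\gamma T}\,\xi(t),\qquad F=\gamma f, \tag{1}$$
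where $\xi$ is unit white noise and the mass and Boltzmann's constant are 1. The potential is smooth and $2\pi$-periodic, with one maximum and one minimum per period, both nondegenerate. The maximum is $U(0)=0$. The minimum is $-\Delta$, with curvature $\omega_0^2$. Put $v=\dot x$, $H=v^2/2+U$, $\beta=1/T$ and $\varepsilon=\gamma/T$. Let $\rho(x,v)$ be the stationary density for $x$ modulo $2\pi$, and let $V=\lim\langle x\rangle/t$ and $D=\lim {\rm Var}\,x/2t$.

The orbits $H=E$ form three branches that meet at the separatrix $E=0$. They are the locked branch ($E<0$) and the forward and backward running branches ($E>0$, labelled $\pm$). Let $S(E)=\oint v^2dt$ be the action and $P=S'$ the period. The mean velocity of an orbit is $\bar v=0$ on the locked branch and $\bar v=\pm2\pi/P$ on the running branches. The effective potential is
$$W=E\ \ \text{(locked)},\qquad W_\pm=E\mp2\pi f\int_0^E\frac{dE'}{S(E')}\ \ \text{(running)}. \tag{2}$$
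Set $\rho_0=Z^{-1}e^{-\beta W}$ and $m(dE)=P\rho_0\,dE$, where $Z$ makes $m$ a probability measure. Define
$$V_0=\int\bar v\,dm,\qquad Q_0(E)=\int_{\text{beyond }E}(\bar v-V_0)\,dm,\qquad \mathcal D_0=\beta\sum_{\rm branches}\int\frac{Q_0^2}{S\rho_0}\,dE. \tag{3}$$
"Beyond" means further from the separatrix on the same branch.

In a velocity-like variable $u$ with $|du|=\sqrt{P/S}\,|dE|$, these formulas describe overdamped motion with friction-scaled potential $\gamma[W-\frac T2\ln(PS)]$ and noise $\sqrt{2\gamma T}\xi$. This replaces the two parabolas of [1]. The expressions for $\rho_0$ and $V_0$ are those found formally in [2,7]. The expression for $\mathcal D_0$ is the usual one for a diffusion on a graph, and at $f=0$ it reduces to that of [14]. What is new is the following estimate.

**Theorem.** Fix $U$, $T_0$, $0<f_a<f_b$, $E_1$ and $0<\alpha<1/2$. There are $C$ and $\varepsilon_0>0$ such that, whenever $T\le T_0$, $f_a\le f\le f_b$ and $\gamma/T\le\varepsilon_0$,
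$$\sup_{H\le E_1}\left|\frac{\rho}{\rho_0}-1\right|+\int|\rho-\rho_0|\,dx\,dv+\left|\frac V{V_0}-1\right|+\left|\frac{\gamma D}{\mathcal D_0}-1\right|\le C\left(\frac\gamma T\right)^{\alpha}. \tag{4}$$

We treat the distribution function, the mean velocity and the diffusion coefficient in turn. The generator is
$$\mathcal L=v\partial_x-U'\partial_v+\gamma[T\partial_v^2+(f-v)\partial_v].$$
It is hypoelliptic, the process is irreducible, and $e^{\theta\beta H}$ is a Lyapunov function for $0<\theta<1$. By standard theory [16,17], $\rho$ is smooth and unique, and $\mathcal L\phi=V-v$ has a smooth solution growing no faster than $e^{\beta H/8}$. Since $x+\phi-Vt$ is a martingale,
$$\mathcal D:=\gamma D=T\int\rho\,(\gamma\phi_v)^2\,dx\,dv<\infty. \tag{5}$$
Differentiation gives $\mathcal Le^{\beta H/2}\le\gamma(e^{C\beta}-e^{\beta H/2})$, so
$$\int\rho\,e^{\beta H/2}\,dx\,dv\le e^{C\beta}. \tag{6}$$

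Throughout, $\varepsilon$ is small, and $C,c>0$ do not depend on $\gamma,T,f$. Fix $\alpha<\alpha'<1/2$ and put
$$\delta=T\varepsilon^\alpha,\quad \delta'=T\varepsilon^{\alpha'},\quad p_0=\gamma T/\delta^2=\varepsilon^{1-2\alpha},\quad L=\ln^2(1/\varepsilon),\quad \rho_s=1/Z.$$
Note that $\gamma/\delta\le\beta\delta=\varepsilon^\alpha$. Except in the tail estimates, we work at energies below a fixed, arbitrarily large multiple of $L$. The symbols $\lesssim$ and $O(\cdot)$ allow a factor $CL^n$ with fixed $n$. These logarithms are removed at the end by lowering $\alpha$.

On the running branches $\oint\cdots dx$ denotes the integral over one period, and
$$c\le S\le C(1+\sqrt E),\quad P\le CE^{-1/2},\quad |P'|\le\frac P{2E},\quad |W'|\le C,\quad \frac{d|\bar v|}{dE}\ge\frac{2\pi}S. \tag{7}$$
The last bound follows from the Cauchy–Schwarz inequality $P^2\le S|P'|$. Also $V_0\le C$ and $\rho_0\ge e^{-C\beta-2\beta E}$.

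Consider first the distribution function on the running branches. We replace the energy by
$$y=E+\gamma\chi(x,E),\qquad \chi=f\int_0^x\left(\frac{2\pi|v|}{S}-1\right)dx'.$$
The function $\chi$ is periodic. If $d\le C|v|$ is the distance from $x$ to $2\pi\mathbb Z$, then $|\chi|\le Cd$ and $|\partial_E^i\chi|\le Cd\,E^{1/2-i}$ for $i\ge1$. With $\tilde\rho=\rho/(1+\gamma\chi_E)$ we have $\rho\,dx\,dv=\tilde\rho\,dx\,dy/|v|$. The stationary equation and the generator become
$$\pm\tilde\rho_x=\gamma\partial_yj,\qquad j=a\,[T\tilde\rho_y+(W'(y)+b)\tilde\rho], \tag{8}$$
$$\mathcal L=|v|\left\{\pm\partial_x+\gamma\left[T\partial_y\,a\,\partial_y-a(W'(y)+b)\partial_y\right]\right\}, \tag{9}$$
where
$$a=|v|(1+\gamma\chi_E)^2,\qquad W'(y)+b=\frac{W'(E)+\gamma(1-f/v)\chi_E+\gamma T\chi_{EE}}{(1+\gamma\chi_E)^2}.$$
The shift was chosen to make $b$ small:
$$|\partial_y^ib|\le C\lambda(y)\,y^{-i},\qquad \lambda(y)=\gamma y^{-1/2}+\gamma Ty^{-2}. \tag{10}$$
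Stationarity gives $\oint j\,dx=0$ at every level.

Take a window $I_y=[y-r,y+r]$ with $r=\min(y,T)/4$. In it use the variables $\zeta=(y'-y)/r$ and $s$, where $ds=\gamma Tr^{-2}\sqrt{2(y-U(x))}\,dx$. The period in $s$ is $p(y)=\gamma TS/r^2$, and $p\lesssim\varepsilon^{1-2\alpha'}$ for $y\ge\delta'/4$. Equation (8), and each equation derived from (8) or (9) below, takes the form
$$\pm z_s=a_0z_{\zeta\zeta}+a_1z_\zeta+a_2z+g,\qquad|\zeta|<1.$$
Here $a_0\ge c$, and the $a_i$ and their $\zeta$-derivatives are uniformly bounded. On $|\zeta|\le1/2$ a periodic solution satisfies
$$|\partial_\zeta^iz|\le C(\|z\|+|g|_*),\qquad \operatorname{osc}_s z\le Cp\,(\|z\|+|g|_*). \tag{11}$$
The norm $\|z\|$ is the root mean square over the window and one period, and $|g|_*$ bounds $g$ and finitely many of its $\zeta$-derivatives. The first estimate is the interior energy inequality applied to the $\zeta$-derivatives, which needs no regularity in $s$. The second follows by integrating the equation over a period. The parabolic Harnack inequality [18] and periodicity also show that $\tilde\rho$ varies by at most a factor $C$ on each window.

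For a function $X(y)$, write $X^*(y)=\sup_{I_y}X$.

**Lemma 1.** Suppose $0\le X\le Y$ and $X\le q+\theta X^*$ for $y\ge\delta'$. Assume that $\theta\le\varepsilon^c$, and that $q$ and $Y$ vary by at most a factor $C$ on each window. Then, for every fixed $N$ and all $y\ge\delta/4$,
$$X\le Cq+(\delta'/y)^NY.$$

*Proof.* Each iteration lowers $y$ by at most a quarter and raises it by at most $T/4$. We can therefore iterate $n=\lfloor c\ln(y/\delta')\rfloor$ times within the working range. This gives $X\le q\sum_i(C\theta)^i+(C\theta)^nY$, and $(C\theta)^n\le(\delta'/y)^N$ for small $\varepsilon$. ∎

Write $\tilde\rho=we^{-\beta W(y)}$ and $z=Tw_y$. Then
$$j=ae^{-\beta W}(z+bw),\qquad \pm w_x=\gamma(\partial_y-\beta W')[a(z+bw)].$$
Let $X=\max_x|z|/w$. The Harnack inequality and (11) give $X\le CT/r$. Differentiating in $y$ gives an equation for $z$ with $|g|_*\le C\lambda w$. Since $\oint j\,dx=0$, the function $z+bw$ vanishes at some $x$. Hence (11) gives $X\lesssim\lambda+pX^*$, and Lemma 1 with large $N$ gives $X\lesssim\lambda$. For $y\ge\delta/2$ it follows that
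$$|j|\lesssim a\tilde\rho\lambda,\qquad \operatorname{osc}_x\ln\tilde\rho\lesssim\gamma\lambda/r. \tag{12}$$
Moreover $\beta\int_{\delta/2}\lambda\,dy\lesssim\varepsilon+\gamma/\delta$ over the working range. So there are constants $w_\pm$ such that
$$w=w_\pm\,(1+O(\varepsilon^\alpha)) \tag{13}$$
on the two running branches.

We now cross the separatrix. Let $\Gamma_\pm$ be the running curves $y=\delta$, which are mirror images under $v\to-v$. Let $\Omega$ be the region between them. Choose a smooth nondecreasing $n(x)$ that vanishes near $x=0$ and satisfies $n(x+2\pi)=n(x)+2\pi$. Put
$$\tilde H=H-\gamma f(x-n),\qquad \Lambda=\Omega\cap\{\tilde H>-6\delta\}.$$
In the layer $\Lambda$ we have $|v|\ge c$ wherever $n'\ne0$. Thus $\mathcal L\tilde H=\gamma(T-v^2+fn'v)$ differs from $\gamma T$ by at most $C\gamma v^2$ there.

Let $\nu(x,v)$ equal $n(x)$ for $\tilde H\ge-\delta$. In the well $2\pi i<x<2\pi(i+1)$, let it equal $2\pi i$ for $\tilde H\le-2\delta$. Interpolate with a smooth cutoff in $\tilde H/\delta$. Then
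$$|\mathcal L\nu|\le C(v^2+p_0\delta),\qquad|\nu_v|\le C|v|/\delta,$$
and both vanish for $\tilde H\le-2\delta$. Define
$$B=B_0\left[1-\left(\frac{(\tilde H/\delta+3)_+}{5}\right)^3\right],\qquad B_0=C_1\varepsilon^{2\alpha}.$$
Since $\delta\ll T$, we have $\mathcal LB\le0$ in $\Omega$, and $\mathcal LB\le-cB_0p_0(v^2+\delta)$ where $\tilde H\ge-2\delta$. Also $B_0p_0=C_1\varepsilon$. For large $C_1$, therefore,
$$\mathcal L[e^{-\varepsilon f\nu}(1+B)]\le0\le\mathcal L[e^{-\varepsilon f\nu}(1-B)]. \tag{14}$$

By time reversal, $\check\rho=\rho(x,-v)e^{\beta(H-\gamma fx)}$ solves $\mathcal L\check\rho=0$ for $x\in\mathbb R$. The function $\Theta_1=\check\rho\,e^{\varepsilon f\nu}$ is periodic. The weak maximum principle, applied after division by the supersolution in (14), gives
$$(1-B_0)\min_{\partial\Omega}\Theta_1\le\Theta_1\le(1+B_0)\max_{\partial\Omega}\Theta_1\quad\text{in }\Omega. \tag{15}$$
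Time reversal and (14) also show that the periodic weight
$$\mu=e^{-\beta H+\varepsilon f(x-\nu)}(1+B)=e^{-\beta H}(1+O(\varepsilon^\alpha))$$
satisfies $\mathcal L^\dagger\mu\le0$. The next lemma serves both for $\rho$ and for $\phi$.

**Lemma 2.** Let $\Theta\in W^{2,\infty}(\Omega)$ be periodic and satisfy
$$\mathcal L\Theta=\gamma T\mu^{-1}\partial_v(\mu G)+R.$$
Assume that $G=0$ on $\partial\Omega$ and $\int_\Omega\mu G^2\le K^2\delta$. Assume that $R=0$ outside $\Lambda$ and $|R|\le K(\gamma T/\delta)(v^2+\sqrt\delta)$. Assume that $|\Theta_y|\le K$ and $\operatorname{osc}\Theta\le K\delta$ on each of $\Gamma_\pm$. Then
$$\int_\Omega\mu\,\Theta_v^2\le CK^2\delta,\qquad\operatorname{osc}_{\partial\Omega}\Theta\le CK\delta.$$

*Proof.* Subtract a constant so that $\Theta$ vanishes at a point of $\Gamma_+$. Put $\mathcal E^2=\int_\Omega\mu\Theta_v^2$ and $\Theta_*=\max_{\partial\Omega}|\Theta|$. In $\Lambda$ we have $c\le\mu\le C$ and $|v|\le C(\sqrt\delta+d)$. Each point of $\Lambda$ is joined to $\partial\Omega$ by a vertical segment in $\Lambda$ of length at most $C\delta/(\sqrt\delta+d)$. Cauchy–Schwarz along these segments gives
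$$\int_\Lambda(v^2+\sqrt\delta)\le C\delta,\qquad\int_\Lambda(v^2+\sqrt\delta)|\Theta|\le C(\delta\Theta_*+\delta^{3/2}\mathcal E).$$

Integrate $\mathcal L(\Theta^2/2)=\Theta\mathcal L\Theta+\gamma T\Theta_v^2$ against $\mu$ and use $\mathcal L^\dagger\mu\le0$. By (9) the boundary terms are at most $C\gamma(TK\Theta_*+\Theta_*^2)$. Hence
$$\mathcal E^2\le C(K\sqrt\delta\,\mathcal E+K\Theta_*+\beta\Theta_*^2). \tag{16}$$

To bound $\Theta_*$, write $\mathcal L=\tilde A+\gamma[T\partial_v^2+(fn'-v)\partial_v]$, where $\tilde A$ is the Hamiltonian vector field of $\tilde H$. Test the equation, with Lebesgue measure, against $\varphi=\vartheta(\tilde H/\delta)\,n(x)$ for $0<x<2\pi$. Here $\vartheta\ge0$ is a bump of integral 1 supported in $(-2,-1)$. We have $\tilde A\varphi=\vartheta n'v$ and $\|\varphi_v\|_{L^2}\le C\delta^{-1/2}$, so
$$\left|\int\vartheta\,n'v\,\Theta\,dx\,dv\right|\le C\gamma T(\delta^{-1/2}\mathcal E+K).$$
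On the support of $n'$ the vertical segments have length at most $C\delta$. The integral on the left is therefore $2\pi\delta$ times the difference between the values of $\Theta$ on $\Gamma_+$ and $\Gamma_-$, up to $C\delta(K\delta+\sqrt\delta\,\mathcal E)$. Since $p_0\le1$, this gives $\Theta_*\le C(K\delta+\sqrt\delta\,\mathcal E)$. Substitute in (16) and absorb the term $\beta\delta\,\mathcal E^2$. ∎

Apply Lemma 2 to $\Theta_1$, which satisfies
$$\mathcal L\Theta_1=\Theta_1(\varepsilon f\mathcal L\nu-\gamma T\varepsilon^2f^2\nu_v^2)+2\gamma T\varepsilon f\nu_v\,\partial_v\Theta_1.$$
Let $w_*=\max w_\pm$, so that $\Theta_1\le Cw_*$ by (15). With $G=2\varepsilon f\nu_v\Theta_1$ we get
$$\int\mu G^2\le C\varepsilon^2w_*^2/\delta,\qquad|R|\le C\varepsilon w_*(v^2+\sqrt\delta).$$
On $\Gamma_\pm$ we have $\Theta_1=w_\mp(1+O(\varepsilon^\alpha))$ and $|\partial_y\Theta_1|\lesssim\beta w_*$. The hypotheses hold with $K\lesssim\beta w_*$, so $w_+=w_-(1+O(\varepsilon^\alpha))$. Combining (13) and (15), and normalizing with the tail bound (6), we obtain
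$$\rho=\rho_0\,(1+O(\varepsilon^\alpha)) \tag{17}$$
throughout the working range. Together with (6), this proves the two density estimates in (4).

We turn to the mean velocity. Integrating $\mathcal L(x-\nu)=v-\mathcal L\nu$ against $\rho$ over $\Omega$, and using (12), gives
$$\left|\int_\Omega\rho v\right|\lesssim\delta\rho_s. \tag{18}$$
Let $J_+=2\pi\int\rho_0\,dE\ge cT\rho_s$ be the forward contribution to $V_0$. Equations (6), (17) and (18) give $V=V_0+O(\varepsilon^\alpha J_+)$. For $E\ge T$ we have $\beta(W_--W_+)\ge c$, and these energies carry a fixed fraction of $J_+$. Hence $V_0\ge cJ_+$ and $V=V_0(1+O(\varepsilon^\alpha))$.

For diffusion we need the exact counterpart of $Q_0$,
$$Q(y)=\int_{\text{beyond }y}\rho\,(v-V)\,dx\,dv.$$
Its integrand can nearly cancel, so (17) alone is not enough. We remove the cancellation by ordering all orbits by $\bar v$. For a forward level $y$,
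$$Q_0(y)=\iint_{E'\succ y\succ E''}[\bar v(E')-\bar v(E'')]\,m(dE')\,m(dE''), \tag{19}$$
and the integrand is nonnegative. Let $M_>$ and $M_<$ be the masses on the two sides of $y$. Let $M_l$ be the locked mass and $J_>=\int_{E'\succ y}\bar v\,dm$. Then
$$Q_0\ge J_>M_l,\qquad Q_0\gtrsim TM_>M_<. \tag{20}$$
For the second bound, keep only $E'\ge y+T$. By (7) this part carries a fixed fraction of $M_>$, and $\bar v'\gtrsim1$.

Fix $y_0>0$ such that $|W_\pm|\le\Delta/2$ on $[0,y_0]$. Since $M_l\ge cT\rho_se^{\beta\Delta}$, the forward levels below $y_0$ and the whole backward branch have total mass at most $CTM_l$.

**Lemma 3.** On both running branches, $Q=Q_0(1+O(\varepsilon^\alpha))$ for $y\ge\delta$.

*Proof.* On the backward branch $v-V$ has one sign, so (17) suffices. On the forward branch, (19) holds for $Q$ with the true masses and true mean velocities of the levels of $y$. Treat $\Omega$ as one atom of velocity zero in both formulas. By (18) this costs $O(\delta\rho_sM_>)$.

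The masses have relative error $O(\varepsilon^\alpha)$, which is harmless because the integrand is nonnegative. By (12) the level velocities have relative error $O(\varepsilon^\alpha)$, and error $O(\gamma)$ above $y_0$. Their contributions are bounded as follows:

- Forward levels above $y_0$ contribute $O(\gamma M_>M_<)$.
- The remaining levels preceding $y$, together with the atom, contribute $O(\varepsilon^\alpha TM_lM_>)$.
- If $y<y_0$, the levels between $y$ and $y_0$ contribute $O(\varepsilon^\alpha J_>M_<)$, and in this case $M_<\le CM_l$.

Each term is $O(\varepsilon^\alpha Q_0)$ by (20). By (6), energies above a sufficiently large multiple of $L$ are negligible on both branches. ∎

On the running branches put
$$z_0=\frac{Q_0}{TS\rho_0},\qquad\sigma=\frac{V_0r^2}{Ty^2},\qquad q=|z_0|+\sigma.$$
We need three properties of these functions.

(i) *The function $q$ varies by at most a factor $C$ on each window.* Indeed, $|Q_0(y)|$ is the integral of $|\bar v-V_0|\,dm$ over the side of $y$ on which $|\bar v-V_0|$ increases. Keeping an interval of length $r$ gives $r|Q_0'|\le C|Q_0|$.

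(ii) *We have $|z_0|\gtrsim T$, and $|z_0|\gtrsim1$ for $y\le y_0$.* On the backward branch $|Q_0|\ge cT\rho_0$. On the forward branch with $y\ge y_0$, both $M_>$ and $M_<$ are $\gtrsim T\rho_0$ and their sum is 1, so (20) applies. For $y\le y_0$ we have $M_l+J_>\ge c$, so $J_>M_l\ge c\min(J_>,M_l)\ge cT\rho_0$.

(iii) *The following bounds hold:*
$$\rho_s(V_0Te^{\beta\Delta})^2\lesssim\mathcal D_0,\qquad T\int S\rho_0q^2\,dy\lesssim\mathcal D_0,\qquad T^2\rho_s\sup_{y\le T}q^2\lesssim\mathcal D_0. \tag{21}$$
The first comes from the interval $-cT<E<0$ in (3). In the second, the $z_0$ term is part of $\mathcal D_0$. The $\sigma$ term is controlled by $\sigma\lesssim T\lesssim|z_0|$ above $y_0$, and by $\sigma\le\beta V_0$ and the first bound below $y_0$. For $y\le T$ we have $|Q_0(y)-Q_0(T)|\lesssim\rho_s(T+V_0\sqrt T)$. Hence $q(y)\lesssim q(T)$, and the third bound follows from the second and (i).

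We can now evaluate (5), starting with the running branches. From here on $z=\gamma\phi_y$ and $X=\max_x|z|$. The integrand of (5) is $Ta\tilde\rho z^2\,dx\,dy$. By (9),
$$\pm\phi_x+T(az)_y-a(W'+b)z=\mp1+V/|v|. \tag{22}$$
Differentiating in $y$ gives an equation for $z$ with $|g|_*\lesssim\sigma$. Then (11) and (22) give
$$\operatorname{osc}_xz\lesssim p(X^*+\sigma),\qquad\operatorname{osc}_x\phi\lesssim1+V_0P+\frac Tr(X^*+\sigma). \tag{23}$$
The identity $\int\rho\,\mathcal L(\eta\phi)=0$, for cutoffs $\eta(y)$, gives the exact flux relation
$$T\oint a\tilde\rho z\,dx=Q+\gamma\oint\phi j\,dx.$$
Since $\oint j\,dx=0$, the last term is $O(\gamma\rho_0\lambda\operatorname{osc}_x\phi)$. From (10) and (ii),
$$\varepsilon\lambda\lesssim p|z_0|,\qquad\varepsilon\lambda V_0P\lesssim p\sigma,\qquad\varepsilon\lambda T/r\lesssim p.$$
Lemma 3 and (23) therefore yield
$$|z-z_0|\lesssim\varepsilon^\alpha q+p\,(X^*+q). \tag{24}$$

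All previous estimates hold with $\alpha'$ in place of $\alpha$, so (24) holds for $y\ge\delta'$. In addition, (5) and (11) give
$$X\lesssim Y:=\sigma+(\mathcal D/Tr\rho_0)^{1/2}.$$
Lemma 1 now gives, for $y\ge\delta$,
$$X^*\lesssim q+(\delta'/y)^NY,\qquad|z-z_0|\lesssim(\varepsilon^\alpha+p)q+(\delta'/y)^NY. \tag{25}$$
We have $p\lesssim\varepsilon$ for $y\ge T$, and $\beta\int_\delta^Tp\,dy\lesssim\gamma/\delta$. Using (21) and large $N$, we find on each running branch
$$T\iint_{\delta\le y\le L}a\tilde\rho z^2\,dx\,dy=\beta\int_0^L\frac{Q_0^2}{S\rho_0}\,dE+O(\varepsilon^\alpha)(\mathcal D_0+\mathcal D). \tag{26}$$

In the locked well we use the tilted energy $e=H-\gamma fx$, $0<x<2\pi$, whose minimum we call $e_0$. For $e\le-4\delta$ the weight $\mu$ is proportional to $e^{-\beta e}$, and
$$\mathcal L=A+\gamma T\mu^{-1}\partial_v\,\mu\,\partial_v,$$
where $A$ is the Hamiltonian vector field of $e$. Let $\hat S$ and $\hat P$ be the action and period in the tilted well, and put
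$$h(e)=\frac{\exp(\beta e)}{\hat S}\int_{e_0}^e\hat P\exp(-\beta e')\,de',\qquad k=1-\frac{v^2\hat P}{\hat S}.$$
Then $h'-\beta h=(1-h)\hat P/\hat S$. We have $1\le h\le\exp\beta(e-e_0)$, and $h\le CT\exp\beta(\Delta+e)$ for $e\ge-\Delta/2$. These bounds imply
$$\int_{e\le-4\delta}\mu h^2\,dx\,dv\le C(Te^{\beta\Delta})^2. \tag{27}$$
Integrating $\mathcal L(\phi+x)=V$ against $\mu$ over the inside of an orbit gives
$$\gamma\oint v\phi_v\,dt=\beta Vh\hat S. \tag{28}$$

Since $k$ has zero mean on each orbit, $A\kappa=k$ can be solved. Write $U-\gamma fx=e_0+u^2/2$, with $u=\varrho\sin\theta$ and $v=\varrho\cos\theta$. Then $A=\partial_\theta/x'(u)$, and we take $\kappa=\int_0^\theta x'k\,d\theta'$. The Morse lemma at the minimum and at the barriers gives
$$c\le x'\le C(|e|+v^2)^{-1/2},\qquad|x''|\le C(|e|+v^2)^{-3/2}.$$
With $\ell=\ln(1/\delta)$, it follows that
$$|\kappa|\le C\ell^2,\qquad|\kappa_\varrho|\le C\ell^2/\delta,\qquad|\kappa_\theta|\le C\ell\,\delta^{-1/2}.$$
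Let $\eta(e)$ be a smooth cutoff equal to 1 below $-5\delta$ and to 0 above $-4\delta$. Since $(h-1)/\varrho\le h\sqrt\beta$,
$$|\partial_v[\eta(h-1)\kappa]|\le Ch\,\delta^{-3/2}. \tag{29}$$

Define $\psi_1(e)$ by $\psi_1'=\beta V\eta h$, with $\psi_1=0$ above $-4\delta$. Put $\psi_2=-\gamma V\eta(h-1)\kappa$. This function is in $W^{2,\infty}$, because $h-1$ vanishes to second order at $\varrho=0$. Direct calculation gives
$$\mathcal L\psi_1=\gamma V[\eta+\eta(h-1)k+\eta'hv^2].$$
Hence $\Theta_2=\gamma(\phi+x-\nu)-\psi_1-\psi_2$ satisfies the equation of Lemma 2 with
$$G=-\partial_v\psi_2,\qquad R=\gamma V(1-\eta-\eta'hv^2)-\gamma\mathcal L\nu.$$
By (27) and (29), $\int\mu G^2\le C(Ve^{\beta\Delta})^2p_0^2\delta$. On $\Gamma_\pm$ we have $\partial_y\Theta_2=z$, and (23) bounds the oscillation of $\Theta_2$. All hypotheses therefore hold with
$$K\lesssim V_0e^{\beta\Delta}+\max_\pm\,[X^*(\delta)+q(\delta)].$$
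Equations (21) and (25) give $T^2\rho_sK^2\lesssim\mathcal D_0+\mathcal D$.

Since $\int\mu\gamma^2\nu_v^2\le C\delta$, Lemma 2 yields
$$\int_\Omega\mu\,(\gamma\phi_v-\partial_v\psi_1)^2\lesssim K^2\delta.$$
By (28), the cross term $\int\mu\,\partial_v\psi_1(\gamma\phi_v-\partial_v\psi_1)$ comes only from the strip $0<\eta<1$. It is also $O(K^2\delta)$. Using (17), we obtain
$$T\int_\Omega\rho(\gamma\phi_v)^2=(1+O(\varepsilon^\alpha))\,\beta\rho_sV^2\int\eta^2h^2\hat S\exp(-\beta e)\,de+O(\varepsilon^\alpha)(\mathcal D_0+\mathcal D). \tag{30}$$
At equal height above the minimum, removing the tilt changes $x'$, and hence $\hat S$, $\hat P$ and $h$, by a factor $1+O(\gamma/\delta)$. Removing $\eta$ costs $O(\varepsilon^\alpha\mathcal D_0)$ by (21). So the first term in (30) is the locked part of $\mathcal D_0$, up to the stated error.

It remains to bound the tails $y>L$. Choose a fixed level $y_1$ beyond which $\mathcal LH\le-\gamma v^2/2$ and $|v-V|\le v^2$. Apply Dynkin's formula to $\phi$ and $H$ up to the hitting time of this level. With (23) and $X\lesssim Y$, it gives constants $c_\pm$ such that
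$$|\phi-c_\pm|\lesssim\gamma^{-1}e^{C\beta}(1+\sqrt{\mathcal D})(1+H)\qquad(y\ge y_1).$$
Take a cutoff $\eta(H)$ that rises from 0 to 1 between $L/2$ and $L/2+1$. The identity $\int\rho\,\mathcal L[\eta^2(\phi-c_\pm)^2]=0$ and (6) bound the tail of (5) by
$$O(\gamma^{-1})\,e^{C\beta-\beta L/8}(1+\mathcal D).$$
Since $\gamma^{-1}=\beta/\varepsilon$ and $\mathcal D_0\ge e^{-C\beta}$, this is $O(\varepsilon)(\mathcal D_0+\mathcal D)$. The tail of $\mathcal D_0$ is $O(\varepsilon\mathcal D_0)$, because $\rho_0$ decays exponentially there.

Adding (26), (30) and the tails gives $\mathcal D=\mathcal D_0+O(\varepsilon^\alpha)(\mathcal D_0+\mathcal D)$. This completes the proof of the theorem. ∎

Because (4) is uniform, the temperature behaviour can be read from (3). Put $f_1=S_+(0)/2\pi$. For $f>f_1$ the potential $W$ has a second well, at the forward level $E_r$ defined by $S(E_r)=2\pi f$. Its velocity and depth are
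$$v_r=\frac{2\pi}{P(E_r)},\qquad\Delta_r(f)=\int_0^{E_r}\left(\frac{2\pi f}S-1\right)dE.$$
The depth increases strictly from 0 to $\infty$, since $\Delta_r'=2\pi\int_0^{E_r}dE/S$. Define
$$A_l=\frac{2\pi T}{\omega_0}e^{\Delta/T},\qquad A_r=2\pi\sqrt{\frac{2\pi Tf}{v_r}}\,e^{\Delta_r/T}.$$

**Corollary.** Let $T\to0$ and $\gamma/T\to0$. Uniformly for $f$ in compact subsets of $(f_1,\infty)$, and up to factors tending to 1,
$$V\simeq\frac{v_rA_r}{A_l+A_r},\qquad\gamma D\simeq\frac{v_r^2(f+f_1)}{4\pi f_1(f-f_1)}\,\frac{A_l^2A_r^2}{(A_l+A_r)^3}+\frac{Tf}{v_r}\left(\frac{dv_r}{df}\right)^2\frac{A_r^3}{(A_l+A_r)^3}. \tag{31}$$

*Proof.* Apply Laplace's method to (3). Since $W''(E_r)=1/(fv_r)$, the two wells give $Z\simeq A_l+A_r$ and the formula for $V$. Put $Q_s=v_rA_lA_r/Z^2$. The locked integral in $\mathcal D_0$ is dominated by the separatrix, where $|Q_0|\simeq Q_s$ and $S=4\pi f_1$. It contributes $ZQ_s^2/4\pi f_1$.

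On the forward branch, split (19) according to whether $E''$ is a forward level. The part where it is not equals $(1+o(1))J_>M_l$. Its contribution is concentrated at the separatrix, where it equals $Q_s$ and $|W'|=f/f_1-1$. This gives $ZQ_s^2/[2\pi(f-f_1)]$.

The other part has its contribution concentrated at $E_r$, where it equals $(A_r/Z)TP\bar v'\rho_0/W''$. With $dE_r/df=v_r$, it gives the last term of (31). The cross term is negligible because the two parts concentrate at different energies. The backward branch contributes at most a power of $\beta$ times $1/Z$, which is also negligible. ∎

Forces near or below $f_1$ need only a crude bound. Set $\Delta_r=E_r=0$ for $f\le f_1$. Bounding $|Q_0|$ by $Ce^{\beta\Delta_r}/Z$ on the forward branch below $E_r$, and by its defining integral elsewhere, gives $\mathcal D_0\le C\beta^ne^{\beta(2\Delta_r-\Delta)}$.

Define $f_-<f_2<f_+$ by $\Delta_r=\Delta/2,\ \Delta,\ 2\Delta$. In the limit of the Corollary, $\gamma D$ diverges exactly for $f_-<f<f_+$. It has a finite positive limit at $f_-$ and tends to zero for every other fixed $f>0$. The factor-of-two condition on the barriers is that of the two-state theory [11]. Here it is proved, with explicit barriers.

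For $U=\cos x-1$ we have $f_1=4/\pi$, and expanding $S$ at large energy gives $\Delta_r\approx f^2/2-1.379f+1-1/(12f^2)$. Hence $f_-\approx2.77$, $f_2\approx3.36$ and $f_+\approx4.19$. The middle value is Risken's critical force [2].

The first term of (31) is largest when $A_r=2A_l$, that is, when $V\simeq\frac23v_r$. The maximum over any fixed compact range of positive $f$ with $f_2$ in its interior is therefore
$$\gamma D_{\max}\simeq\frac{2v_r^2(f_2+f_1)}{27\,\omega_0f_1(f_2-f_1)}\;Te^{\Delta/T}, \tag{32}$$
with $v_r$ taken at $f_2$. It is attained at
$$f=f_2+\frac{T}{2\Delta_r'(f_2)}\ln\frac{2v_rT}{\pi\omega_0^2f_2}+o(T).$$
This fixes both the activation energy and the prefactor that were left undetermined in [1].

The theorem also gives the velocity distribution, as $\int\rho_0\,dx$. At low temperature its running component concentrates on the orbit $E_r$, whose velocities fill the interval $[\sqrt{2E_r},\sqrt{2E_r+2\Delta}\,]$. The second Gaussian of [1] can therefore be accurate only while this interval is narrow compared with $\sqrt T$.

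In conclusion, the double-well picture of [1] becomes a controlled approximation when the potential is given by (2). One small parameter, $\gamma/T$, bounds the relative errors in the distribution function, the mobility and the diffusion coefficient. The result does not cover $T\to0$ at fixed friction. Such a restriction is expected, since the tilt changes the barrier by an amount of order $\gamma$ and hence the Arrhenius factor by $e^{O(\gamma/T)}$. Formal boundary-layer calculations [2,10] give corrections of order $\sqrt{\gamma/T}$. This suggests that the exponent $1/2$ cannot be exceeded, but we have not proved it.

***

[1] I. G. Marchenko, I. I. Marchenko and A. V. Zhiglo, *A simple phenomenologic model for particle transport in space-periodic potentials in underdamped systems*, arXiv (2013); Eur. Phys. J. B **87**, 10 (2014).

[2] H. Risken, *The Fokker–Planck Equation*, 2nd ed. (Springer, 1989), ch. 11.

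[3] L. Bellando *et al.*, Phys. Rev. Lett. **129**, 023602 (2022).

[4] P. Reimann *et al.*, Phys. Rev. Lett. **87**, 010602 (2001).

[5] G. Costantini and F. Marchesoni, Europhys. Lett. **48**, 491 (1999).

[6] I. G. Marchenko and I. I. Marchenko, EPL **100**, 50005 (2012).

[7] H. Risken and H. D. Vollmer, Z. Phys. B **35**, 177 (1979).

[8] P. Jung and H. Risken, Z. Phys. B **54**, 357 (1984).

[9] E. Ben-Jacob, D. J. Bergman, B. J. Matkowsky and Z. Schuss, Phys. Rev. A **26**, 2805 (1982).

[10] V. I. Mel'nikov, Phys. Rep. **209**, 1 (1991).

[11] B. Lindner and I. M. Sokolov, Phys. Rev. E **93**, 042106 (2016).

[12] J. Spiechowicz and J. Łuczka, Phys. Rev. E **104**, 034104 (2021).

[13] M. Freidlin and M. Weber, Ann. Appl. Probab. **9**, 611 (1999).

[14] M. Hairer and G. A. Pavliotis, J. Stat. Phys. **131**, 175 (2008).

[15] L. Cheng and N. K. Yip, Physica D **297**, 1 (2015).

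[16] J. C. Mattingly, A. M. Stuart and D. J. Higham, Stoch. Proc. Appl. **101**, 185 (2002).

[17] H. Rodenhausen, J. Stat. Phys. **55**, 1065 (1989).

[18] D. G. Aronson and J. Serrin, Arch. Rational Mech. Anal. **25**, 81 (1967).
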